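\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}

\def\R{{\mathbb R}} \def\C{{\mathbb C}} \def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}} \def\E{{\mathbb E}} \def\K{{\mathbb K}}
\def\ch{{\mathcal H}} \def\e{\varepsilon} \def\f{\phi}
\def\pd{\partial} \def\G{\Gamma}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}

\newtheorem{prop}{\sc Proposition}
\newtheorem{lem}[prop]{\sc Lemma}
\newtheorem{thm}[prop]{\sc Theorem}
\newtheorem{cor}[prop]{\sc Corollary}

\begin{document}
\title[Pfaffian real zeros]{Gaussian analytic functions with Pfaffian real zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G15, 60G55, 46E22, 33E05}
\keywords{Reproducing kernel, Gaussian analytic function, Pfaffian point process, Jacobi elliptic functions, Ax--Schanuel theorem.}

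\begin{abstract}
We determine all infinite-dimensional real Gaussian analytic functions whose real zeros form a Pfaffian point process. Up to a deterministic factor and a change of time, the covariance must be the Jacobi elliptic function $\cn(s-t,k)$ for some $k>0$. The value $k=1$ gives the known example, the power series with i.i.d.\ coefficients, and the other values give new ones. For all remaining covariances, the joint intensities of the zeros are not polynomial expressions in any finite collection of two-point functions.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Real Gaussian analytic functions}
Let $I$ be an open interval. Let $\ch$ be a real Hilbert space of functions that are holomorphic in a fixed complex domain containing $I$ and real on $I$, with bounded point evaluations in that domain. If $(e_j)$ is an orthonormal basis of $\ch$ and the $\xi_j$ are independent standard real Gaussian variables, then
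$$
 X(t)=\sum_j \xi_j e_j(t)\,,\qquad t\in I\,,
$$
is called a \textit{real Gaussian analytic function}. Its covariance $K(s,t)=\sum_j e_j(s)e_j(t)$ is the reproducing kernel of $\ch$. We always assume that $K(t,t)>0$ on $I$. The zeros of $X$ in $I$ form a point process. Its \textit{joint intensity\/} $\rho_n$, when it exists, is the Lebesgue density of the measure that assigns to $B\subset I^n$ the expected number of $n$-tuples of distinct zeros in $B$.

\subsection{Pfaffian processes and pair formulas}
A point process is \textit{Pfaffian\/} if there is a $2\times2$ complex matrix function with $\K(t,s)=-\K(s,t)^{\mathsf T}$ such that
$$
 \rho_n(t_1,\dots,t_n)=\Pf\,[\K(t_i,t_j)]_{i,j=1}^n\qquad\text{almost everywhere, for all } n\ge1\,.
$$
No regularity or positivity is required of $\K$. Determinantal processes are a special case. More generally, we say that the joint intensities are given by a \textit{pair formula\/} if there are an integer $d$, a function $L\colon I\times I\to\C^d$ and polynomials $P_n$ such that
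\begin{equation}\label{eq-pair}
 \rho_n(t_1,\dots,t_n)=P_n\big((L(t_i,t_j))_{i,j=1}^n\big)\qquad\text{almost everywhere, for all } n\ge1\,.
\end{equation}
This also covers permanental, $\alpha$-determinantal and hafnian processes.

\subsection{Some earlier results}
Peres and Vir\'ag \cite{PV} discovered that the zeros of $\sum\xi_jz^j$, with i.i.d.\ \textit{complex\/} Gaussian coefficients, are determinantal. Krishnapur \cite{Kr} found matrix-valued analogues and asked whether there are further examples. A converse to the Peres--Vir\'ag theorem, for complex Gaussian analytic functions and Hermitian determinantal kernels, was recently obtained by Abreu \cite{Ab}. Katori and Shirai \cite{KS} studied the complex Gaussian functions defined by the Szeg\H{o} kernels of an annulus, whose joint intensities are products of a permanent and a determinant.

For \textit{real\/} coefficients, the zeros of the same power series are Pfaffian, by the work of Forrester \cite{Fo} and of Matsumoto and Shirai \cite{MS}. After normalization and the substitution $t=\tanh x$, the series becomes the stationary process with covariance $\sech(x-y)$. Its Pfaffian structure underlies the exact computation of its persistence exponent \cite{PS,FTZ}. To our knowledge it has remained the only infinite-dimensional example, and the following question has been open even for stationary processes:
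\begin{center}
\textit{Which real Gaussian analytic functions have Pfaffian real zeros?}
\end{center}
The complex theory does not answer it. The kernel $\K$ is matrix-valued and may jump on the diagonal, and the joint intensities of real zeros are transcendental functions of the covariance.

\subsection{Statement of our main result}
Theorem~\ref{thm-main} answers the question whenever $\ch$ is infinite-dimensional, and in fact whenever $\dim\ch\ge24$. There are two alternatives.
\begin{itemize}
\item
The covariance is $F(s)F(t)\cn(\tau(s)-\tau(t),k)$ for some $k>0$. Then the zeros are Pfaffian, with an explicit kernel, as long as $\tau$ is monotone and stays within one period.
\item
The covariance is not of this form. Then the zeros admit no pair formula on any subinterval.
\end{itemize}
Thus the $\sech$ process ($k=1$) belongs to a one-parameter family of Pfaffian examples, and this family is complete. For instance, the real zeros of the Bargmann--Fock process, of the Paley--Wiener process and of Kac polynomials of large degree are not Pfaffian.

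\subsection{Some remarks}
Our argument has a parallel in the work of Mart\'{\i}n, Mas and Vukoti\'c \cite{MMV} on co-isometric weighted composition operators. They express co-isometry as the identity $F(z)\overline{F(w)}K(\varphi(z),\varphi(w))=K(z,w)$, move the base point through a continuum, and differentiate to obtain a recurrence that singles out one family of kernels. The identity relevant here is
\begin{equation}\label{eq-key}
 K_{u,v}(s,t)=F_{u,v}(s)\,F_{u,v}(t)\,K(s,t)\,,
\end{equation}
where $K_{u,v}$ is the kernel of the subspace of functions vanishing at $u$ and $v$. It says that multiplication by $F_{u,v}$ is a co-isometry from $\ch$ onto that subspace. We show that \eqref{eq-key} produces a Pfaffian process. Conversely, a pair formula forces a weak form of \eqref{eq-key}, and by moving the prescribed zeros and differentiating we recover $K$.

The passage from a pair formula to a kernel identity is the main new step. It rests on Ax's theorem \cite{Ax} on the functional Schanuel conjecture. The existence part follows the treatment of $k=1$ in \cite{MS} through correlations of signs, and the passage from signs to zeros is as in \cite{TZ}. The link between spherical triangles and elliptic functions is classical; see \cite{PeS} for a modern account.

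\section{A review of kernels and conditional angles}

\subsection{An elliptic family of kernels}\label{subsec-ell}
For $k>0$, let $\am x=\am(x,k)$ be the solution of $\theta''=-k^2\sin\theta\cos\theta$ with $\theta(0)=0$ and $\theta'(0)=1$. Put $\sn=\sin\am$, $\cn=\cos\am$ and $\dn=\am'$, so that $\dn^2=1-k^2\sn^2$. We use the following standard facts \cite[Chapter~XXII]{WW}:
\begin{gather}
 \sn(kx,1/k)=k\sn(x,k)\,,\quad \cn(kx,1/k)=\dn(x,k)\,,\quad \dn(kx,1/k)=\cn(x,k)\,,\label{eq-recip}\\
 \begin{aligned}
 \cn(s-t)&=\cn s\,\cn t+\sn s\,\sn t\,\dn(s-t)\,,\\
 \dn(s-t)&=\dn s\,\dn t+k^2\sn s\,\sn t\,\cn(s-t)\,.
 \end{aligned}\label{eq-add}
\end{gather}
Let $T=T(k)$ be the first positive zero of $\sn$. For $k=1$ we have $\cn=\dn=\sech$ and $T=\infty$. For $0<k<1$ there is $a=a(k)>0$ such that
$$
 k\cn x=\frac{\pi}{T}\sum_{\nu\in\Z+\frac12}\frac{e^{2\pi i\nu x/T}}{\cosh a\nu}\,,\qquad
 \dn x=\frac{\pi}{T}\sum_{\nu\in\Z}\frac{e^{2\pi i\nu x/T}}{\cosh a\nu}\,.
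$$
By these expansions, \eqref{eq-recip}, and the positivity of the Fourier transform of $\sech$, the function $\cn(s-t,k)$ is, for every $k>0$, the covariance of a stationary real Gaussian analytic function $X_k$. For $k\ne1$ we have $X_k(t+T)=\pm X_k(t)$. Since all the spectral weights are positive, the values of $X_k$ and $X_k'$ at distinct points of an open interval of length at most $T$ form a nondegenerate Gaussian vector.

Applying the two formulas \eqref{eq-add} in turn shows that the covariance of $X_k$, conditioned on $X_k(u)=X_k(v)=0$, is given by \eqref{eq-key} with
\begin{equation}\label{eq-F}
 F_{u,v}(t)=k\sn(t-u)\sn(t-v)\,,\qquad 0<|u-v|<T\,.
\end{equation}

\subsection{General kernels}\label{subsec-gen}
Suppose that $\dim\ch\ge24$, and consider the analytic curve $\G(t)=(e_j(t))_j$ in $\ell^2$. We write $S=u_1+\dots+u_n$ for a multiset of $|S|=n$ points, and $\G[S]$ for the divided difference of $\G$ at these points. Let $V_S$ be the span of
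\begin{equation}\label{eq-dd}
 \G[u_1]\,,\ \G[u_1+u_2]\,,\ \dots,\ \G[S]\,,
\end{equation}
and let $G(S)$ be the Gram determinant of these vectors. Neither depends on the order of the points. Define $q_S(x)$ as the orthogonal projection of $\G[S+x]$ onto $V_S^\perp$. Then $\langle q_S(x),q_S(y)\rangle$ is the covariance of $X(x)/\prod_i(x-u_i)$, given that $X$ vanishes on $S$.

The Wronskian of linearly independent analytic functions is not identically zero. Hence every subinterval of $I$ contains a point where $\G,\G',\dots,\G^{(23)}$ are independent. By continuity, a small open interval $J$ around such a point has two properties:
\begin{itemize}
\item the vectors \eqref{eq-dd} are independent for all $S$ in $J$ with $|S|\le24$;
\item $\langle q_S(s),q_S(t)\rangle>0$ for all $s$, $t$ and $S$ in $J$ with $|S|\le22$.
\end{itemize}
Whenever these objects are used, all points lie in such an interval $J$, and the multisets are within these bounds.

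Let $\f_S(s,t)\in(-\pi/2,\pi/2)$ be the angle between $q_S(s)$ and $q_S(t)$, taken with the sign of $t-s$. We call it a \textit{conditional angle}. It is unchanged by increasing analytic changes of parameter. The component of $q_S(t)$ orthogonal to $q_S(s)$ is $(t-s)q_{S+s}(t)$, and $|q_S(t)|^2=G(S+t)/G(S)$. Therefore
\begin{equation}\label{eq-sin}
 \sin\f_S(s,t)=(t-s)\frac{|q_{S+s}(t)|}{|q_S(t)|}=(t-s)\sqrt{\frac{G(S)\,G(S+s+t)}{G(S+s)\,G(S+t)}}\,.
\end{equation}
In particular, $\f_S(s,t)$ is jointly analytic in $s$, $t$ and the points of $S$.

Rice's formula \cite[Theorem~3.2]{AW} states that, where the values of $X$ at distinct points are nondegenerate, $\rho_n$ is the conditional expectation of $\prod|X'(t_i)|$ given $X(t_1)=\dots=X(t_n)=0$, multiplied by the density of $(X(t_i))_i$ at the origin. For a set $S$ of $n\le12$ distinct points of $J$ it becomes
\begin{equation}\label{eq-rice}
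 \rho_n(S)=\frac{|\Delta(S)|}{(2\pi)^{n/2}\sqrt{G(S)}}\;\E\prod_{x\in S}|Y_x|\,.
\end{equation}
Here $\Delta$ is the Vandermonde determinant, and $(Y_x)$ is a centered Gaussian vector with $\E Y_xY_y=\langle q_S(x),q_S(y)\rangle$.

\subsection{Relations among the conditional angles}
The first three relations below are the laws of spherical trigonometry. The last is a form of the Frenet equations.

\begin{prop}\label{prop-angles}
The conditional angles have the following properties.
\begin{itemize}
\item[(a)] $\cos\f_S(s,t)=\cos\f_S(x,s)\cos\f_S(x,t)+\sin\f_S(x,s)\sin\f_S(x,t)\cos\f_{S+x}(s,t)$.
\item[(b)] $\cos\f_{S+x}(s,t)=\cos\f_{S+t}(x,s)\cos\f_{S+s}(x,t)+\sin\f_{S+t}(x,s)\sin\f_{S+s}(x,t)\cos\f_S(s,t)$.
\item[(c)] The ratio $\sin\f_{S+x}(s,t)/\sin\f_S(s,t)$ is positive and symmetric in $s$, $t$, $x$.
\item[(d)] Fix $S$ and $s$, and put $\f^{(m)}(t)=\f_{S+mt}(s,t)$ and $\kappa_m(t)=m|q_{S+mt}(t)|/|q_{S+(m-1)t}(t)|$. For $t\neq s$,
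\begin{equation}\label{eq-frenet}
 \frac{d\f^{(m)}}{dt}=\kappa_{m+1}\cos\f^{(m+1)}-\kappa_m\cot\f^{(m-1)}\sin\f^{(m)}\,,
\end{equation}
where the last term is omitted when $m=0$.
\end{itemize}
\end{prop}

\begin{proof}
Write $\hat q=q/|q|$. We have the orthogonal decomposition
$$
 \hat q_S(s)=\cos\f_S(x,s)\,\hat q_S(x)+\sin\f_S(x,s)\,\hat q_{S+x}(s)\,,
$$
which gives (a). If $x<s<t$, the spherical triangle with vertices $\hat q_S(x)$, $\hat q_S(s)$, $\hat q_S(t)$ therefore has the angles $\f_{S+x}(s,t)$, $\pi-\f_{S+s}(x,t)$ and $\f_{S+t}(x,s)$. The dual law of cosines gives (b) in this case, and analyticity gives it in general. Part (c) follows from \eqref{eq-sin}.

For (d), note that the vectors ${\bf n}_m=\hat q_{S+mt}(t)$ arise from $q_S(t),q_S'(t),q_S''(t),\dots$ by the Gram--Schmidt process. Hence ${\bf n}_m'=\kappa_{m+1}{\bf n}_{m+1}-\kappa_m{\bf n}_{m-1}$, with $\kappa_0=0$. Put $y_m=\langle q_S(s),{\bf n}_m\rangle$ and $p_m=(s-t)^m|q_{S+mt}(s)|$. Then
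$$
 y_m=p_m\cos\f^{(m)}\,,\qquad p_{m+1}=-p_m\sin\f^{(m)}\,,\qquad p_m^2=|q_S(s)|^2-\sum_{j<m}y_j^2\,.
$$
Differentiating the last equation gives $p_0'=0$ and $p_mp_m'=-\kappa_my_{m-1}y_m$ for $m\ge1$. Thus $p_m'/p_m=\kappa_m\cot\f^{(m-1)}\cos\f^{(m)}$. Logarithmic differentiation of $\sin\f^{(m)}=-p_{m+1}/p_m$ now yields \eqref{eq-frenet}.
\end{proof}

\section{Characterization of Pfaffian zero sets}

\subsection{Statement of the main theorem}

\begin{thm}\label{thm-main}
Let $X$ be a real Gaussian analytic function on $I$ with $24\le\dim\ch\le\infty$. The following statements are equivalent.
\begin{itemize}
\item[(a)] The zeros of $X$ in $I$ form a Pfaffian point process.
\item[(b)] Their joint intensities exist and are given by a pair formula.
\item[(c)] There are $k>0$, a positive analytic function $F$, and a strictly increasing analytic function $\tau$ such that $\tau(I)$ has length at most $T(k)$ and
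\begin{equation}\label{eq-main}
 K(s,t)=F(s)F(t)\cn\big(\tau(s)-\tau(t),k\big)\,,\qquad s,t\in I\,.
\end{equation}
\end{itemize}
Moreover, if {\rm(b)} holds on some subinterval, then \eqref{eq-main} holds on all of $I$ for some $k>0$, some positive analytic $F$ and some nonconstant analytic $\tau$.
\end{thm}

The implication (a) $\Rightarrow$ (b) is trivial. We first prove (c) $\Rightarrow$ (a), and then prove (b) $\Rightarrow$ (c) in three stages.

\subsection{The elliptic kernels}

\begin{thm}\label{thm-exist}
Let $k>0$. If $t_1<\dots<t_{2n}<t_1+T$, then
\begin{equation}\label{eq-wick}
 \E\prod_{i=1}^{2n}\sgn X_k(t_i)=\Pf\,[g_{ij}]\,,\qquad g_{ij}=\sgn(t_j-t_i)-\frac2\pi\am(t_j-t_i)\,.
\end{equation}
On every open interval of length at most $T$, the zeros of $X_k$ form a Pfaffian process with kernel
$$
 \K_k(s,t)=\frac1\pi\begin{pmatrix}\am x-\frac\pi2\sgn x&\dn x\\[2pt] -\dn x&k^2\sn x\cn x\end{pmatrix},\qquad x=t-s\,.
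$$
\end{thm}

\begin{proof}
We use Plackett's identity \cite{Pl}: if $(Y_l)$ is a nondegenerate centered Gaussian vector with unit variances and correlations $r_{ij}$, then
$$
 \frac{\pd}{\pd r_{ij}}\,\E\prod_l\sgn Y_l=\frac{2}{\pi\sqrt{1-r_{ij}^2}}\;\E\Big[\prod_{l\ne i,j}\sgn Y_l\ \Big|\ Y_i=Y_j=0\Big]\,.
$$
Take $Y_l=X_k(t_l)$. Since $0<\am x<\pi$ for $0<x<T$, we have $g_{ij}=\frac2\pi\arcsin r_{ij}$ for $i<j$.

Let $W$ be the left-hand side of \eqref{eq-wick}, and let $W_{ij}$ be the same expectation with $t_i$ and $t_j$ omitted. By \eqref{eq-key} and \eqref{eq-F}, conditioning on $Y_i=Y_j=0$ has the same effect in law as multiplying each remaining $Y_l$ by $F_{t_i,t_j}(t_l)$. This factor is negative exactly when $i<l<j$. Hence
$$
 dW=\sum_{i<j}(-1)^{j-i-1}W_{ij}\,dg_{ij}\,.
$$
By induction on $n$, the right-hand side is $d\Pf[g_{ij}]$. So the two sides of \eqref{eq-wick} differ by a constant on the convex set of admissible points. As $t_2$ decreases to $t_1$, both tend to $W_{12}$, and \eqref{eq-wick} follows.

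Now let $t_1<\dots<t_n<t_1+T$, and let $p(\e)$ be the probability that $X_k(t_i)$ and $X_k(t_i+\e)$ have opposite signs for every $i$. This event says that each $X_k(t_i)$ lies between $0$ and $-\e D_i$, where $D_i$ is the difference quotient. The Gaussian vector $(X_k(t_i),D_i)_i$ has a nondegenerate limit, so Rice's formula gives $\e^{-n}p(\e)\to\rho_n(t_1,\dots,t_n)$.

Let $g$ be the matrix in \eqref{eq-wick} for the points $t_1,t_1+\e,\dots,t_n,t_n+\e$. Let $\mathbb J$ be block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and let $g_A$ be the submatrix of $g$ formed by the $2\times2$ blocks with indices in $A$. Then
$$
 p(\e)=\E\prod_{i=1}^n\frac{1-\sgn X_k(t_i)\sgn X_k(t_i+\e)}2
 =2^{-n}\sum_{A\subset\{1,\dots,n\}}(-1)^{|A|}\Pf g_A=\Pf\Big(\frac{\mathbb J-g}2\Big)\,.
$$
For each $i$, subtract the row and column of $t_i$ from those of $t_i+\e$, and divide the resulting row and column by $\e$. This divides the Pfaffian by $\e^n$, and the new matrix tends to $[\K_k(t_i,t_j)]$.
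\end{proof}

Under condition (c), $X$ has the law of $F\cdot(X_k\circ\tau)$. Its zeros are therefore Pfaffian with kernel $\sqrt{\tau'(s)\tau'(t)}\;\K_k(\tau(s),\tau(t))$. This proves (c) $\Rightarrow$ (a).

\subsection{Basic information on the conditional angles}\label{subsec-ax}
On $N$ points, a pair formula involves only $O(N^2)$ quantities. We turn this count into a differential equation.

Let $\Omega=\Omega_1\times\dots\times\Omega_p$ be a product of open boxes in Euclidean spaces. We refer to the variable $x_i\in\Omega_i$ as the $i$-th \textit{group\/} of coordinates. Given a complex-valued real-analytic function $h$ on $\Omega$, take $N$ independent copies $x_i^1,\dots,x_i^N$ of each group, and form the $N^p$ functions
$$
 h(x_1^{j_1},\dots,x_p^{j_p})\,,\qquad 1\le j_1,\dots,j_p\le N\,.
$$
Call $h$ \textit{tame\/} if the field they generate has transcendence degree $O(N^2)$ over $\C$ as $N\to\infty$. Three facts follow at once from the definition.
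\begin{itemize}
\item[(T1)] A function of at most two groups is tame.
\item[(T2)] An analytic function that is algebraic over the field generated by finitely many tame functions is tame.
\item[(T3)] Tameness is preserved when one group is composed with an analytic automorphism of its box.
\end{itemize}

We need the following consequence of Ax's theorem \cite[Theorem~3]{Ax}. \textit{If the germs of analytic functions $y_1,\dots,y_m$ in several variables are linearly independent over $\Q$ modulo constants, then $\C(y_1,\dots,y_m,e^{y_1},\dots,e^{y_m})$ has transcendence degree at least $m$ over $\C$.}

\begin{lem}\label{lem-ax}
If $h$ and $e^{ih}$ are tame, then $\pd\pd'\pd''h=0$ whenever $\pd$, $\pd'$, $\pd''$ are constant directional derivatives in three different groups.
\end{lem}

\begin{proof}
Suppose not, and let the groups be the first three. Consider the $N^3$ functions $ih(x_1^{j_1},x_2^{j_2},x_3^{j_3},x_4^1,\dots,x_p^1)$. The mixed derivative taken in $x_1^{j_1}$, $x_2^{j_2}$, $x_3^{j_3}$ annihilates all of them but one. They are thus linearly independent modulo constants. By Ax's theorem, they and their exponentials have transcendence degree at least $N^3$, which contradicts tameness.
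\end{proof}

From now on we assume that a pair formula holds on a subinterval of $I$, and we choose $J$ inside it as in Subsection~\ref{subsec-gen}. Put
$$
 \Phi_n(s,t,u_1,\dots,u_{n-2})=\f_S(s,t)\,,\qquad S=s+t+u_1+\dots+u_{n-2}\,.
$$

\begin{prop}\label{prop-add}
For $n=10$ and $n=12$ there is an analytic function $a_n$ on $J\times J$ such that
\begin{equation}\label{eq-additive}
 \frac{\pd\Phi_n}{\pd u_l}=a_n(t,u_l)-a_n(s,u_l)\,,\qquad l=1,\dots,n-2\,.
\end{equation}
\end{prop}

\begin{proof}
Write $n=2\ell+2$, $u_{2i-1}=w_i-\e_i$ and $u_{2i}=w_i+\e_i$. We use the $\ell+2$ groups $s$, $t$, $(w_1,\e_1),\dots,(w_\ell,\e_\ell)$. Choose the boxes, with $|\e_i|<\e_0$, so that $s<t$ and points from different groups never meet.

By (T1), the coordinates are tame, and so are the values of $K$ and its derivatives at any two points of $S$. By (T2), so are $G(S)$, the inner products $\langle q_S(x),q_S(y)\rangle$ for $x,y\in S$, and $e^{i\Phi_n}$. We shall prove that $\Phi_n$ is tame as well.

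\textit{Step 1: continuation of $\rho_n$ across $\e_i=0$.} In \eqref{eq-rice}, write $Y_{w_i\pm\e_i}=M_i\pm\e_iD_i$. The covariance of the vector $(Y_s,Y_t,M_1,D_1,\dots,M_\ell,D_\ell)$ is analytic on $\Omega$ and even in each $\e_i$. It is nondegenerate, also at $\e_i=0$, because the multiset $2S$ has at most $24$ points. We have
$$
 |Y_{w_i-\e_i}Y_{w_i+\e_i}|=(M_i^2-\e_i^2D_i^2)+2(\e_i^2D_i^2-M_i^2)_+\,.
$$
Expand the product over $i$, and let $A$ be the set of indices at which the second summand is chosen. For $i\in A$, substitute $M_i=\e_iD_iy_i$ with $-1\le y_i\le1$ in the Gaussian integral. This produces the factor $2|\e_i|^3|D_i|^3(1-y_i^2)$. We obtain
$$
 \E\prod_{x\in S}|Y_x|=\sum_{A\subset\{1,\dots,\ell\}}H_A\prod_{i\in A}|\e_i|^3\,,\qquad
 H_\emptyset=\E\Big[|Y_sY_t|\prod_{l=1}^{n-2}Y_{u_l}\Big]\,.
$$
Each $H_A$ is analytic on $\Omega$. Indeed, the exponent in its integral is a negative definite quadratic form in the remaining Gaussian variables and depends analytically on the parameters, uniformly in the $y_i$. The substitution $y_i\mapsto-y_i$ shows that $H_A$ is even in each $\e_i$. Consequently, where all $\e_i>0$, the intensity $\rho_n$ agrees with
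$$
 \tilde\rho=\pm\frac{\Delta(S)}{(2\pi)^{n/2}\sqrt{G(S)}}\,H\,,\qquad H=\sum_AH_A\prod_{i\in A}\e_i^3\,,
$$
for a fixed choice of sign, and $\tilde\rho$ is analytic on all of $\Omega$.

\textit{Step 2: $H_\emptyset$ is tame.} The $N$ copies of the groups contain $nN$ points. By \eqref{eq-pair}, almost everywhere on the set where all copies of the $\e_i$ are positive, the copies of $\tilde\rho$ are fixed polynomials in the $d(nN)^2$ components of $L$ at pairs of these points. Any $d(nN)^2+1$ of these polynomials satisfy a nontrivial polynomial relation. The corresponding copies of $\tilde\rho$ satisfy that relation on a set of positive measure, and hence identically.

So $\tilde\rho$ is tame, and $H$ is tame by (T2). The average of $H$ over all sign changes of the $\e_i$ is $H_\emptyset$. It is tame by (T3) and (T2).

\textit{Step 3: $\Phi_n$ is tame.} Write $\f=\Phi_n$, and choose independent standard Gaussian variables $\eta_1$, $\eta_2$ with
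$$
 Y_s=|q_S(s)|\,\eta_1\,,\qquad Y_t=|q_S(t)|\,(\eta_1\cos\f+\eta_2\sin\f)\,.
$$
The conditional expectation of $\prod_{x\in S}Y_x$ given $(\eta_1,\eta_2)$ is an even polynomial whose coefficients are algebraic in the inner products above. Integrating out the radius in polar coordinates turns it into a $\pi$-periodic trigonometric polynomial $R(\vartheta)$. The constant term of $R$ is $R_0=\E\prod_{x\in S}Y_x$. By Wick's formula $R_0>0$, since all the covariances are positive.

The product $Y_sY_t$ is negative for $\pi/2<\vartheta<\pi/2+\f$ and on the opposite arc. Hence
$$
 H_\emptyset=R_0-\frac2\pi\int_{\pi/2}^{\pi/2+\f}R(\vartheta)\,d\vartheta=\Big(1-\frac{2\f}\pi\Big)R_0+R_1\,,
$$
where $R_1$ is a polynomial in $e^{\pm i\f}$ and the coefficients of $R$. Both $R_0$ and $R_1$ are tame, so $\f$ is tame by (T2).

\textit{Step 4: conclusion.} Lemma~\ref{lem-ax} gives
$$
 \pd_s\pd_t\pd_{u_1}\Phi_n=\pd_s\pd_{u_1}\pd_{u_3}\Phi_n=\pd_t\pd_{u_1}\pd_{u_3}\Phi_n=0\,.
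$$
By analyticity these equations hold on all of $J^n$. Thus $\pd_{u_1}\pd_{u_3}\Phi_n$ does not depend on $s$ or $t$. Since $\Phi_n=0$ for $s=t$, it is zero. By symmetry in the $u_l$, the derivative $\pd_{u_l}\Phi_n$ is a function $b(s,t,u_l)$, the same for every $l$. Finally, $\pd_s\pd_tb=0$ and $b(s,s,u)=0$, which gives \eqref{eq-additive}.
\end{proof}

\subsection{Moving the prescribed zeros}
The next step shows that the points $u_l$ can be moved freely without changing the angle.

\begin{prop}\label{prop-indep}
For $n=10$ and $n=12$, the function $\Phi_n$ depends only on $s$ and $t$.
\end{prop}

\begin{proof}
Fix distinct points $x_1,\dots,x_4$. For $U=(u_1,\dots,u_6)$ put $S=x_1+\dots+x_4+u_1+\dots+u_6$, and let $\f(U)\in\R^6$ have the components $\f_{ij}=\f_S(x_i,x_j)$, $i<j$. By \eqref{eq-additive},
$$
 \pd_{u_l}\f(U)={\bf a}(u_l)\,,\qquad {\bf a}(u)=\big(a_{10}(x_j,u)-a_{10}(x_i,u)\big)_{i<j}\,.
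$$
The vectors ${\bf a}(u)$ span a space $\Lambda$ of dimension at most three.

Let $C_{ij}$ be the cofactors of the positive definite Gram matrix $[\cos\f_{ij}]$ of the unit vectors $\hat q_S(x_i)$. The angle $\f_{S+x_3+x_4}(x_1,x_2)$ is an analytic function $\Psi$ of the six numbers $\f_{ij}$, and it satisfies
\begin{equation}\label{eq-dih}
 C_{12}^2=C_{11}C_{22}\cos^2\Psi\,.
\end{equation}
By \eqref{eq-additive} with $n=12$, we have $\pd_{u_1}\pd_{u_2}\Psi(\f(U))=0$. In other words, the Hessian of $\Psi$ at $\f(U)$ vanishes on the pair $({\bf a}(u_1),{\bf a}(u_2))$.

Fix $u_0$ and take $u_1=u_2=u_0$. Choose $u_3$, $u_4$, $u_5$ so that ${\bf a}(u_3)$, ${\bf a}(u_4)$, ${\bf a}(u_5)$ span $\Lambda$, and fix $u_6$. When $u_3$, $u_4$, $u_5$ vary slightly, $\f(U)$ fills a neighborhood of its initial value $\f^0$ in $\f^0+\Lambda$. Therefore
$$
 \Psi\big(\f^0+\lambda\,{\bf a}(u_0)\big)=c_0+c_1\lambda
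$$
for small real $\lambda$, and $\cos c_0\ne0$. Along this line, \eqref{eq-dih} is an identity between entire functions of $\lambda$. It follows that every zero of $C_{11}C_{22}$ on the line has even order.

Suppose that $x\mapsto a_{10}(x,u_0)$ is not constant. Its range then contains an interval, so we may choose the $x_i$ so that the numbers $\alpha_i=a_{10}(x_i,u_0)$ are linearly independent over $\Q$. With $2\sigma=\f_{23}+\f_{24}+\f_{34}$, we have the classical factorization
$$
 C_{11}=4\sin\sigma\,\sin(\sigma-\f_{23})\,\sin(\sigma-\f_{34})\,\sin(\sigma-\f_{24})\,.
$$
The arguments of the four sines are affine in $\lambda$, with slopes $\alpha_4-\alpha_2$, $\alpha_4-\alpha_3$, $\alpha_3-\alpha_2$ and $0$. In the same factorization of $C_{22}$ the slopes are $\alpha_4-\alpha_1$, $\alpha_4-\alpha_3$, $\alpha_3-\alpha_1$ and $0$. None of the eight factors vanishes at $\lambda=0$.

The factor with slope $\alpha_3-\alpha_2$ has infinitely many simple zeros. This slope is incommensurable with every other nonzero slope, so each other factor shares at most one of these zeros. Hence $C_{11}C_{22}$ has a simple zero, a contradiction.

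Thus $a_{10}(x,u)$ does not depend on $x$, which proves the case $n=10$. It also shows that $\f(U)$, and hence $\Psi(\f(U))$, is independent of $U$ for any distinct $x_1,\dots,x_4$. By \eqref{eq-additive}, $a_{12}(x_1,u)=a_{12}(x_2,u)$, which proves the case $n=12$.
\end{proof}

\begin{prop}\label{prop-ell}
There are $k>0$ and an analytic function $\tau$ on $J$ with $\tau'>0$ such that $\Phi_{12}(s,t)=\am(\tau(t)-\tau(s),k)$. Moreover, $\am(k\tau(t)-k\tau(s),1/k)$ lies in $(-\pi/2,\pi/2)$ and has the sign of $t-s$.
\end{prop}

\begin{proof}
Fix $u\in J$. For $S=s+t+u+S'$ with $|S|=10$, put $\psi(s,t)=\f_{S+u}(s,t)$. By Proposition~\ref{prop-angles}(a) with $x=u$, and Proposition~\ref{prop-indep}, this does not depend on $S'$.

Given $s$, $t$, $x$, choose $S$ of the form $s+t+x+u+S''$, and apply Proposition~\ref{prop-angles} to $S+u$. Part (c) shows that $\sin\Phi_{12}(s,t)/\sin\psi(s,t)$ takes the same positive value on the pairs $(s,t)$ and $(s,x)$. It is also symmetric, so it is a constant $\mu>0$. Part (a) gives
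$$
 \cos\psi(s,t)=\cos\psi(x,s)\cos\psi(x,t)+\sin\psi(x,s)\sin\psi(x,t)\cos\Phi_{12}(s,t)\,.
$$
Differentiate in $t$ at $t=x$, and put $v(x)=\pd_t\psi(x,t)|_{t=x}$, which is positive by \eqref{eq-sin}. We get
$$
 \pd_x\psi(s,x)=v(x)\cos\Phi_{12}(s,x)=v(x)\sqrt{1-\mu^2\sin^2\psi(s,x)}\,,\qquad \psi(s,s)=0\,.
$$
Hence $\psi(s,t)=\am\big(\int_s^tv,\mu\big)$. Set $k=1/\mu$ and $\tau'=\mu v$. Then $\psi(s,t)=\am(k\tau(t)-k\tau(s),1/k)$, and the formula for $\Phi_{12}$ follows from $\sin\Phi_{12}=\mu\sin\psi$ and \eqref{eq-recip}.
\end{proof}

\subsection{Recovering the kernel}
It remains to remove the conditioning. Define
$$
 \theta_n(s,t)=\begin{cases}\am(\tau(t)-\tau(s),k)\,,& n\text{ even},\\ \am(k\tau(t)-k\tau(s),1/k)\,,& n\text{ odd},\end{cases}
$$
and consider the equality
\begin{equation}\label{eq-goal}
 \f_S(s,t)=\theta_{|S|}(s,t)\,.
\end{equation}
We distinguish three statements about multisets $S$ of size $n$:
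\begin{itemize}
\item[(I$_n$)] \eqref{eq-goal} holds whenever $s$ and $t$ belong to $S$;
\item[(II$_n$)] \eqref{eq-goal} holds whenever $s$ or $t$ belongs to $S$;
\item[(III$_n$)] \eqref{eq-goal} holds for all $s$ and $t$.
\end{itemize}
Proposition~\ref{prop-ell} is (I$_{12}$), and our aim is (III$_0$). By \eqref{eq-recip} and \eqref{eq-add},
$$
 \cos\theta_{n+1}(s,t)=\cos\theta_{n+1}(x,s)\cos\theta_{n+1}(x,t)+\sin\theta_{n+1}(x,s)\sin\theta_{n+1}(x,t)\cos\theta_n(s,t)\,.
$$
Compare this with Proposition~\ref{prop-angles}(b), for distinct $s$, $t$, $x$. Taking $x\in S$ in the first case, and using continuity for multisets with repeated points, we obtain
\begin{equation}\label{eq-down}
 ({\rm I}_{n+1})\Rightarrow({\rm I}_n)\quad\text{for } n\ge3\,,\qquad ({\rm III}_{n+1})\Rightarrow({\rm III}_n)\quad\text{for } n\ge0\,.
\end{equation}
In particular, (I$_n$) holds for $3\le n\le12$. The next lemma passes from one kind of statement to the next.

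\begin{lem}\label{lem-desc}
Let $2\le|S|\le5$ and $s_1\ne s_2$. Suppose that $\f_{S+mt}(s_i,t)=\theta_{|S|+m}(s_i,t)$ for $m=1,2,3$, for $i=1,2$, and for all $t\in J$. Then the same holds for $m=0$.
\end{lem}

\begin{proof}
We use $\tau$ as the parameter. If $|S|$ is odd, we instead use $k\tau$ and replace $k$ by $1/k$. In either case, with the elliptic functions evaluated at $t-s$,
$$
 \theta_{|S|}=\theta_{|S|+2}=\am\,,\qquad \theta_{|S|+1}=\theta_{|S|+3}=\arcsin(k\sn)\,,
$$
and $\cn$ and $\dn$ are positive. By \eqref{eq-sin} and (I$_{|S|+2}$),
$$
 \kappa_3(t)=3\lim_{s\to t}\frac{\f_{S+s+t}(s,t)}{t-s}=3\,.
$$
Now apply \eqref{eq-frenet} with $s=s_i$. For $m=2$ it reads $\dn=3\dn-\kappa_2\dn/k$, so $\kappa_2=2k$. For $m=1$ it reads $k\cn=2k\cn-\kappa_1k\sn\cot\f^{(0)}$. Together with the case $m=0$, this gives
$$
 \tan\f^{(0)}=\kappa_1\frac{\sn}{\cn}\,,\qquad \frac{d\f^{(0)}}{dt}=\kappa_1\dn\,.
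$$
Differentiating the first equation and substituting the second, we find
$$
 \kappa_1'(t)=\kappa_1(t)\big(\kappa_1(t)^2-1\big)\,h(t-s_i)\,,\qquad h=\frac{\sn\dn}{\cn}\,,\qquad i=1,2\,.
$$
The function $\kappa_1>0$ does not depend on $i$, while $h(t-s_1)-h(t-s_2)$ is nonzero at $t=s_1$. By analyticity $\kappa_1\equiv1$. Hence $\f^{(0)}=\am$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Only (b) $\Rightarrow$ (c) and the last assertion remain. Suppose that (b) holds on a subinterval.

Let $3\le|S|\le5$, and let $s_1$, $s_2$ be distinct points of $S$. The hypothesis of Lemma~\ref{lem-desc} follows from (I$_4$)--(I$_8$). The lemma, continuity and the antisymmetry of the angles then give (II$_3$), (II$_4$) and (II$_5$). These supply the hypothesis of the lemma for $|S|=2$ and arbitrary $s_1$, $s_2$. Thus (III$_2$) holds, and (III$_0$) follows from \eqref{eq-down}. With $F(t)=\sqrt{K(t,t)}$, this is \eqref{eq-main} on $J\times J$.

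Let $r(s,t)=K(s,t)/(F(s)F(t))$. The function $\pd_s\pd_tr|_{s=t}$ is analytic and nonnegative on $I$, and it equals $\tau'(t)^2$ on $J$. Its zeros have even order, so it has an analytic square root on $I$ that extends $\tau'$. Hence $\tau$ extends analytically to $I$, and \eqref{eq-main} holds on $I\times I$ by the identity theorem.

Finally, suppose that (b) holds on all of $I$. If $\tau$ is not strictly increasing, or if $\tau(I)$ is longer than $T$, then two disjoint subintervals have the same image under $\tau$, modulo $T$ when $k\ne1$. With positive probability $X$ then has two distinct zeros $s$, $t$ with $\tau(s)=\tau(t)$, again modulo $T$. Such pairs form a null set in $I^2$, which contradicts the existence of $\rho_2$. This proves (c).
\end{proof}

\subsection{Two special cases}
The first concerns stationary processes. The second concerns the weighted Hardy spaces studied in \cite{MMV}.

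\begin{cor}\label{cor-stat}
Let $X$ be a stationary real Gaussian analytic function with covariance $r(s-t)$, normalized by $r(0)=-r''(0)=1$. Suppose that the support of its spectral measure has at least $24$ points. The zeros of $X$ are Pfaffian on some interval if and only if $r=\cn(\cdot,k)$ for some $k>0$. They are Pfaffian on $\R$ if and only if $r=\sech$.
\end{cor}

\begin{proof}
The dimension of $\ch$ is at least $24$. In \eqref{eq-main}, the normalization forces $F=1$ and $\tau'^2=1$. Moreover, $T(k)=\infty$ only for $k=1$.
\end{proof}

\begin{cor}\label{cor-hardy}
Let $K(s,t)=\sum_{n\ge0}\gamma_n(st)^n$ on an interval around $0$, where $\gamma_n>0$ and, after rescaling, $\gamma_0=\gamma_1=1$. The real zeros of $\sum\sqrt{\gamma_n}\,\xi_nt^n$ are Pfaffian on some subinterval if and only if $\gamma_n=1$ for all $n$.
\end{cor}

\begin{proof}
Sufficiency is the case $k=1$. Conversely, assume \eqref{eq-main} with $\tau(0)=0$. From $K(s,0)=1$ we get $F=1/\cn\tau$. With $h=\sn\dn/\cn$, the formulas \eqref{eq-add} give
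$$
 K(s,t)=1+h(\tau(s))\,h(\tau(t))+k^2\sn^2\tau(s)\,\sn^2\tau(t)\,K(s,t)\,.
$$
The coefficient of $t$ shows that $\tau'(0)=\pm1$ and $h(\tau(s))=\pm s$. The coefficient of $t^2$ then shows that $\sn^2\tau(s)$ is a multiple of $s^2$, and hence equals $s^2$. Therefore $K(s,s)=1/\cn^2\tau(s)=1/(1-s^2)$.
\end{proof}

\section{Final remarks}
Some lower bound on $\dim\ch$ is needed in Theorem~\ref{thm-main}. Every point process that has joint intensities and at most two points is Pfaffian, with kernel
$$
 \K(s,t)=\begin{pmatrix}\rho_2(s,t)/(s-t)&\rho_1(s)\\ -\rho_1(t)&t-s\end{pmatrix},
$$
where the first entry is taken to be zero on the diagonal. Indeed, the Pfaffians for $n=1,2$ are $\rho_1$ and $\rho_2$. They vanish for $n\ge3$, because the second rows of the blocks are affine in $s$. So every nondegenerate Gaussian quadratic polynomial has Pfaffian real zeros.

Since the kernels \eqref{eq-main} have infinite rank, there are no examples with $24\le\dim\ch<\infty$. The number $24$ comes from our use of $\rho_{12}$ and is unlikely to be optimal. We have not decided the range $4\le\dim\ch\le23$.

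Analyticity enters through Ax's theorem and the identity theorem. We do not know whether the classification remains true for covariances that are merely smooth. It would also be of interest to treat Gaussian functions with nonzero mean.

\end{document}
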